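# Exact Solvability of Coupled Power Flow on Meshed Networks, up to Voltage Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** In radial lossless networks and in DC networks, a solvable power flow problem has one distinguished solution. It has the highest voltages, it is the only stable solution, and it is the last to disappear under increasing load. We prove this for the coupled AC equations on arbitrary meshed networks that are lossless or have a uniform R/X ratio, with prescribed generator phasors. The result concerns the solutions in an angular sector, whose opening depends only on the load power factors and can be taken as 45° for inductive loads on lossless lines. Nothing is assumed about network size, voltage magnitudes or distance from collapse. We obtain a necessary and sufficient existence condition, and a fixed-point iteration that finds the distinguished solution whenever it exists. A second theorem gives an exact criterion, on a smaller angular region, for networks with any number of PV buses.

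## I. Introduction

Simpson-Porco [1], [2] asked for conditions under which the lossless power flow equations have a unique high-voltage solution, and derived such conditions for radial networks. Dvijotham, Mallada and Simpson-Porco [3] then completed the picture for radial feeders: if any solution exists, a high-voltage solution exists and a monotone iteration finds it. Both [2] and [3] leave meshed networks open. This paper addresses that case.

**Problem 1 (Exact Solvability on Meshed Networks).** For a network of arbitrary topology, decide without conservatism whether an operating point exists. Determine whether the solution with the highest voltages, the stable solution, and the solution reached by continuation from zero load coincide.

### A. Contributions

Our main result, Theorem V.1, solves Problem 1 within a sector, for networks with one generator or with several generators whose phasors are prescribed. Two facts drive the proof.

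First, the coupled equations are order-preserving in the real and imaginary parts of suitably rotated voltage phasors. This yields a greatest solution and an exact existence test.

Second, a sum-of-squares identity shows that every point where stability is lost is a saddle-node bifurcation, beyond which there is no nearby solution at higher load. This identity replaces the convexity used for radial and DC networks, and excludes a second stable solution.

For one generator and suitable load angles, we also show that the sector contains every solution whose voltages exceed an explicit threshold, and sometimes every solution (Proposition V.2). Some angular restriction is unavoidable: the theorem fails in sectors wider than 90° (Proposition V.3). Theorem V.4 treats PV buses. Our criteria are exact, but they take the form of inequalities and iterations rather than closed formulas.

### B. Organization of Paper

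Section II reviews earlier work. Section III presents the model and the two-bus case, and Section IV introduces the fixed-point map. Section V contains the main results, and Section VI lists open problems. Two technical lemmas and the remaining proofs are in the appendices.

### C. Notation and Preliminaries

We write $\mathrm j=\sqrt{-1}$ and identify $\mathbb C^n$ with $\mathbb R^{2n}$, with inner product $\langle a,b\rangle=\operatorname{Re}\sum_i\bar a_ib_i$. The relation $a\le b$ means that $\operatorname{Re}a_i\le\operatorname{Re}b_i$ and $\operatorname{Im}a_i\le\operatorname{Im}b_i$ for all $i$. We write $a\ll b$ if all these inequalities are strict. Products, quotients and moduli of vectors are entrywise.

*Z-matrices:* A Z-matrix is a real matrix with nonpositive off-diagonal entries. A symmetric irreducible Z-matrix has the following Perron–Frobenius properties [4].

- **(PF1)** Its least eigenvalue is simple and has a strictly positive eigenvector. No other eigenvalue has a nonnegative eigenvector.
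- **(PF2)** If it is positive definite, every entry of its inverse is positive.

## II. Literature on Exact Power Flow Solvability

### A. Summary of Results

Korsak [5] showed that meshed networks can have several stable solutions, and Hiskens and Davy [6] exhibited nonconvex solvability regions. Complete theories have since been obtained for two simpler models.

For radial feeders, the line of work begun by Chiang and Baran [7] led to the parametric conditions of [2] and the exact results of [3]. For DC networks, and equivalently for decoupled reactive power flow, the sufficient condition of [8] was followed by exact theories due to Matveev *et al.* [9] and Jeeninga *et al.* [10]. The conclusions of Theorem V.1 are modeled on those of [3], [9] and [10].

For the coupled equations on meshed networks with fixed generator phasors, Bolognani and Zampieri [11], Wang *et al.* [12], and Cui and Sun [13] gave successively stronger sufficient conditions. These allow arbitrary R/X ratios and injections, but are not necessary. Dvijotham, Low and Chertkov [14] decide whether a solution lies in a convex domain on which the energy function is convex. Their test does not address solutions outside that domain. Recent cycle-space certificates [15], [16] assume fixed voltage magnitudes.

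### B. The Difficulty Caused by Cycles

On a lossless tree, the injections determine all active branch flows. What remains is an order-preserving convex system in the squared voltage magnitudes [3]. With cycles, the flows depend on the voltages, and this reduction is unavailable. We therefore retain the phase angles and order the phasors themselves.

The general method is classical for scalar elliptic equations. Shifted iterations between sub- and supersolutions are treated by Sattinger [17] and Amann [18], and continuation of a stable branch to a turning point by Crandall and Rabinowitz [19]. What we add is an order that applies to complex power flow, and a way to determine the turning direction without convexity.

## III. Grid Model and the Two-Bus Case

### A. Network and Power Flow Model

The network is a connected graph with $n\ge1$ PQ buses $\mathcal N_L$ and a nonempty set of generator buses $\mathcal N_G$. Its susceptance matrix $B$ is symmetric, with $B_{ik}>0$ on branches and all other off-diagonal entries zero. Shunts are allowed, provided the block $B_{LL}$ is negative definite. The power flow equations are

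$$
P_i=\sum_kV_iV_kB_{ik}\sin(\theta_i-\theta_k),\qquad
Q_i=-\sum_kV_iV_kB_{ik}\cos(\theta_i-\theta_k). \tag{1}
$$

Both are imposed at PQ buses. At a generator $g$, the magnitude $V_g$ is fixed, together with either $\theta_g$ (a *prescribed phasor*) or $P_g$ (a *PV bus*). With one generator, the two models agree up to rotation.

Following [1], define the open-circuit voltages $V_L^*=-B_{LL}^{-1}B_{LG}V_G>0$ and $V_g^*=V_g$, and the branch stiffnesses $\mathsf D_{ik}=V_i^*V_k^*B_{ik}$ for $i\ne k$. Let $\mathsf L$ be the associated Laplacian,

$$(\mathsf LZ)_i=\sum_{k\ne i}\mathsf D_{ik}(Z_i-Z_k).$$

Its block $\mathsf L_{LL}$ is a positive definite Z-matrix. Set

$$
v_i=V_i/V_i^*,\qquad U_i=v_ie^{\mathrm j\theta_i},\qquad s_i=-(Q_i+\mathrm jP_i).
$$

Since $(BV^*)_i=0$ at PQ buses, the two equations (1) there combine into $\bar U_i(\mathsf LU)_i=-s_i$. Writing $U\in\mathbb C^n$ for the vector of PQ bus phasors and $b=-\mathsf L_{LG}U_G$, we obtain

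$$
F(U)\triangleq\mathsf L_{LL}U-b+s/\bar U=0. \tag{2}
$$

The zero-load solution is $\mathsf L_{LL}^{-1}b$. Its entries are convex combinations of the generator phasors.

A PQ bus is *loaded* if $s_i\neq0$, and its *load angle* is then $\phi_i=\arg s_i$. An inductive load that consumes active power has $\phi_i\in[0,\pi/2]$, with $\pi/2$ corresponding to unity power factor.

*Uniform R/X ratio:* Suppose instead that there are no shunts and all line impedances have the same angle $\psi$. Define $B$ using the moduli of the line admittances. Then (2) holds with $s_i=-e^{\mathrm j\psi}(P_i-\mathrm jP_i^{\,\mathrm r})$, where $P_i^{\,\mathrm r}=Q_i$ is the reactive injection. A load with lagging power factor $\cos\varphi_i$ has $\phi_i=\psi-\varphi_i$. Section V-A uses only (2), so it covers these networks too.

### B. Stability

The map $F$ is the gradient, with respect to the PQ bus phasors, of the energy

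$$
E=\frac12\sum_{\text{branches}}\mathsf D_{ik}|U_i-U_k|^2+\sum_{i\in\mathcal N_L}\big(\operatorname{Re}s_i\,\log v_i+\operatorname{Im}s_i\,\theta_i\big).
$$

Its Jacobian is therefore symmetric, and is given by

$$H(U)\delta=\mathsf L_{LL}\delta-s\bar\delta/\bar U^2.$$

As in [3], we define stability through the energy. A solution is *stable* if $H(U)\succ0$, *semistable* if $H(U)\succeq0$, and *unstable* otherwise. The $i$th diagonal $2\times2$ block of $H$ has eigenvalues $\mathsf L_{ii}\pm|s_i|/|U_i|^2$. Every semistable solution thus satisfies

$$
|s_i|\le\mathsf L_{ii}|U_i|^2 . \tag{3}
$$

### C. The Two-Bus Model

Take one line of unit stiffness and a generator phasor equal to $1$. With the loading margins $\Delta=4\operatorname{Re}s$ and $\Gamma=\operatorname{Im}s$ of [2], solutions exist exactly when $\Delta+4\Gamma^2\le1$. They are

$$
U_\pm=\tfrac12\Big(1\pm\sqrt{1-\Delta-4\Gamma^2}\Big)-\mathrm j\Gamma .
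$$

Since $\bar U_+\bar U_-=s$, their lags behind the generator add up to $\phi$. At collapse both lags equal $\phi/2$, which is less than 45° for a load with lagging power factor. A 45° sector therefore contains the entire high-voltage branch, the collapse point, and the adjoining part of the low-voltage branch.

## IV. An Order-Preserving Fixed-Point Map

For a diagonal matrix $M$ with entries $M_i\ge0$, define

$$
T(U)=U-(\mathsf L_{LL}+M)^{-1}F(U)=(\mathsf L_{LL}+M)^{-1}\big(b+MU-s/\bar U\big). \tag{4}
$$

The fixed points of $T$ are the solutions of (2). The choice $M=0$ gives the usual Z-bus iteration.

For vectors $U,W$ with nonzero entries, put $d=U-W$ and $\kappa=s/(\bar U\bar W)$. Then

$$
F(U)-F(W)=\mathsf L_{LL}d-\kappa\bar d,\qquad
(\mathsf L_{LL}+M)\big(T(U)-T(W)\big)=Md+\kappa\bar d. \tag{5}
$$

**Lemma IV.1 (Order Preservation).** *If $W\le U$, and if $\operatorname{Im}\kappa_i\ge0$ and $|\kappa_i|\le M_i$ for all $i$, then $Md+\kappa\bar d\ge0$ and $T(W)\le T(U)$.*

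*Proof:* In real coordinates, the map $d_i\mapsto M_id_i+\kappa_i\bar d_i$ has matrix

$$
\begin{pmatrix}M_i+\operatorname{Re}\kappa_i&\operatorname{Im}\kappa_i\\ \operatorname{Im}\kappa_i&M_i-\operatorname{Re}\kappa_i\end{pmatrix},
$$

which is entrywise nonnegative. So is $(\mathsf L_{LL}+M)^{-1}$. ∎

Since $\arg\kappa_i=\phi_i+\arg U_i+\arg W_i$, the sign condition in the lemma involves angles only.

## V. Main Results: Existence, Maximality and Stability

### A. Main Results 1: Prescribed Generator Phasors

Equation (2) splits over the connected components of the subgraph of PQ buses, and is linear on components without load. We may therefore assume in this subsection that this subgraph is connected and that $s\ne0$.

Fix $\gamma\in(0,\pi/2)$ and define the sector

$$\Omega=\{z\ne0:\ 0<\arg z\le\gamma\}.$$

A vector is *admissible* if all its entries lie in $\Omega$. It is natural to rotate the reference so that the leading generator has angle $\gamma$. Admissibility then means that every bus lags that generator by less than $\gamma$.

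**Theorem V.1 (Exact Solvability on Meshed Networks I).** *Suppose that the generator phasors lie in $\Omega$, and that every loaded bus satisfies*

$$
0\le\phi_i\le\pi-2\gamma. \tag{6}
$$

*The following statements are equivalent:*

- *(i) Equation (2) has an admissible solution.*
- *(ii) Some admissible $W$ satisfies $F(W)\le0$.*
- *(iii) The iteration $U^{r+1}=T(U^r)$, with $M_i=2\mathsf L_{ii}$ and*
$$U^0=e^{\mathrm j\gamma}\big(\sec\gamma\,\mathbf 1+\mathsf L_{LL}^{-1}|s|\big),$$
*converges to an admissible limit.*

*When they hold, the iterates decrease to a solution $U^+$. Moreover:*

1) ***Highest Voltages:*** *$U^+\ge W$ for every $W$ in (ii). Every other admissible solution has a strictly smaller voltage magnitude at every PQ bus.*

2) ***Unique Stable Solution:*** *$U^+$ is semistable, and every other admissible solution is unstable.*

3) ***Last to Vanish:*** *Replace $s$ by $\lambda s$. There is $\lambda^*\in(0,\infty]$ such that admissible solutions exist for $0<\lambda<\lambda^*$ and for no $\lambda>\lambda^*$. On $(0,\lambda^*)$, the solution $U^+(\lambda)$ is stable and is the analytic continuation of the zero-load solution. There, the iteration converges linearly, and $\partial v_i/\partial Q_k>0$ for all PQ buses $i,k$, where $Q_k$ stands for $-\operatorname{Re}s_k$.*

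4) ***Collapse:*** *If $\lambda^*<\infty$, then $U^+(\lambda)$ converges to a solution as $\lambda\uparrow\lambda^*$. Either this solution is admissible and is a nondegenerate saddle-node, or some bus has reached the edge $\theta_i=0$ of the sector.*

For inductive loads on a lossless network, (6) always holds with $\gamma=45^\circ$. If no power factor exceeds 0.9, it holds with $\gamma=57^\circ$.

Statement (ii) relaxes the $2n$ real power flow equations to inequalities without losing exactness. For example, raising the reactive injections decreases $F$ on admissible vectors. Reactive compensation therefore cannot destroy solvability, as long as (6) continues to hold.

Statement (iii) is a computational test that needs one matrix factorization. If an admissible solution exists, all iterates are admissible and decreasing. An iterate that leaves $\Omega$ or fails to decrease thus certifies that there is none.

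Properties 3) and 4) justify continuation methods on meshed networks. Once the branch from zero load reaches its nose inside the sector, no other admissible branch survives at a higher load.

*Proof:* Steps 1 and 2 construct the greatest solution, and Step 3 shows that it is semistable. Step 4 describes the solution set near a semistable point, and Step 5 makes that description global.

**Step 1 (an upper barrier).** Clearly (iii) implies (i), and (i) implies (ii). Assume (ii). Call $M$ *valid* for $W$ if $M_i>|s_i|/|W_i|^2$ for all $i$, and fix a valid $M$.

Let $\mathcal A$ be the set of admissible $U\ge W$. Such vectors satisfy $|U_i|\ge|W_i|$, because $\Omega$ lies in the first quadrant. For any two members of $\mathcal A$, we have $|\kappa_i|<M_i$, and (6) gives $\operatorname{Im}\kappa_i\ge0$. By Lemma IV.1, $T$ preserves order on $\mathcal A$. Also $T(W)\ge W$, by (4).

For $c\ge\sec\gamma$, let $Y^c=e^{\mathrm j\gamma}(c\mathbf 1+\mathsf L_{LL}^{-1}|s|)$. Then

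$$
F_i(Y^c)=\sum_{g\in\mathcal N_G}\mathsf D_{ig}\big(ce^{\mathrm j\gamma}-U_g\big)+e^{\mathrm j\gamma}\Big(|s_i|+\frac{s_i}{|Y_i^c|}\Big).
$$

Each difference $ce^{\mathrm j\gamma}-U_g$ has positive real and imaginary parts. Since $|Y_i^c|>1$, the last term is zero or has argument in $[\gamma,\gamma+\phi_i/2]\subset[0,\pi/2]$. Hence $F(Y^c)\ge0$, with strict inequalities at buses adjacent to a generator. By (PF2), $T(Y^c)\ll Y^c$.

If $Y^c\ge W$, it follows that $W\le T(W)\le T(Y^c)\ll Y^c$. The set of such $c$ is therefore both open and closed in $[\sec\gamma,\infty)$. It contains all large $c$, so it is the whole interval. Thus $U^0\in\mathcal A$ and $F(U^0)\ge0$.

**Step 2 (the greatest solution).** Suppose that $U^r\in\mathcal A$ and $F(U^r)\ge0$. Then $W\le U^{r+1}\le U^r$, so $U^{r+1}$ lies in the open first quadrant. Consider the product

$$M_iU_i^r-s_i/\bar U_i^r=U_i^r\big(M_i-s_i/|U_i^r|^2\big).$$

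Its second factor has argument in $(-\pi/2,0]$. The product therefore lies in the half-plane $\operatorname{Im}(e^{-\mathrm j\gamma}z)\le0$, as does each $b_i$. By (4), the entries of $U^{r+1}$ lie there too, so $U^{r+1}\in\mathcal A$. Lemma IV.1 then gives

$$
F(U^{r+1})=\big(MU^r-s/\bar U^r\big)-\big(MU^{r+1}-s/\bar U^{r+1}\big)\ge0 .
$$

By induction, the iterates decrease to an admissible solution $U^{(M)}$. The iterates do not depend on $W$, so $U^{(M)}$ dominates every vector in (ii) for which $M$ is valid.

Let $W'$ be any other vector in (ii), and choose $M'\ge M$ valid for it. Since $M'$ is valid for $U^{(M)}$, we have $U^{(M')}\ge U^{(M)}$. Then $M$ is valid for $U^{(M')}$, so $U^{(M)}\ge U^{(M')}\ge W'$. Hence $U^+\triangleq U^{(M)}$ dominates every vector in (ii).

If $W\ne U^+$ is an admissible solution, then $d=U^+-W$ satisfies

$$d=(\mathsf L_{LL}+M)^{-1}(Md+\kappa\bar d),\qquad Md+\kappa\bar d\ge0.$$

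By (PF2), at least one of $\operatorname{Re}d$ and $\operatorname{Im}d$ is strictly positive at every bus. This proves 1).

**Step 3 (semistability).** At any admissible solution, a loaded bus satisfies $0<\phi_i+2\theta_i<\pi$. This follows from (6) when $\theta_i<\gamma$. When $\theta_i=\gamma$, Lemma A.1 gives $\phi_i=0$. Thus $\operatorname{Im}(s_i/\bar U_i^2)>0$ at loaded buses, and $H(U)$ is an irreducible Z-matrix.

Let $\sigma$ be the least eigenvalue of $H(U^+)$, with eigenvector $\delta\gg0$. Put $d^r=U^r-U^+\ge0$. We have $d^0\ne0$ because $F(U^0)\ne0$. By (5) and $|\kappa_i|<M_i$, it follows that $d^r\ne0$ for all $r$. Now

$$
0\le\langle\delta,F(U^r)\rangle=\sigma\langle\delta,d^r\rangle+O(\|d^r\|^2).
$$

The quantity $\langle\delta,d^r\rangle$ is at least a fixed positive multiple of $\|d^r\|$, so $\sigma\ge0$.

By (3), the choice $M_i=2\mathsf L_{ii}$ is valid for $U^+$. Applying Steps 1 and 2 with $W=U^+$ proves (iii).

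**Step 4 (local structure).** Put $t=\lambda^{-1/2}$ and $X=tU$. The equations with load $\lambda s$ become

$$
\mathsf L_{LL}X+s/\bar X=tb. \tag{7}
$$

This substitution changes neither admissibility nor the Jacobian $H$. Every solution of (7) sufficiently near an admissible one is admissible: the lower angle bound is strict, and the upper bound follows from Lemma A.1.

Let $X$ be a semistable admissible solution at $t_0$. If $X$ is stable, the implicit function theorem gives a unique analytic branch of stable solutions through it. Along this branch, (PF2) gives

$$
dX/dt=H^{-1}b\gg0. \tag{8}
$$

Otherwise, (PF1) shows that $\ker H$ is spanned by some $\delta\gg0$. Since $\langle\delta,b\rangle>0$, the linearization of (7) in $(X,t)$ is onto, with kernel spanned by $(\delta,0)$. The nearby solutions thus form one analytic curve, with $X(\epsilon)=X+\epsilon\delta+O(\epsilon^2)$. Expanding (7) and pairing with $\delta$ gives

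$$
t(\epsilon)=t_0+\frac{\chi}{\langle\delta,b\rangle}\epsilon^2+O(\epsilon^3),\qquad
\chi=\operatorname{Re}\sum_is_i\,\bar\delta_i^3/\bar X_i^3 .
$$

The least eigenvalue of $H$ along the curve is $2\chi\epsilon/\|\delta\|^2+O(\epsilon^2)$.

Lemma A.2 shows that $\chi>0$. Hence $X$ is a nondegenerate saddle-node, there are no nearby solutions with $t<t_0$, and the solutions with small $\epsilon>0$ are stable.

In both cases, $X$ is a limit of stable admissible solutions as $t\downarrow t_0$.

**Step 5 (global structure).** Continue a stable admissible solution in the direction of increasing $t$, over a maximal interval $[t_0,t_1)$. By (8), the moduli $|X_i|$ increase, so $s/\bar X$ is bounded.

Suppose that $t_1<\infty$. Then (7) shows that $X$ is bounded, and it increases to a semistable admissible solution at $t_1$. This limit is approached from $t<t_1$, so by Step 4 it is not singular. The branch therefore extends beyond $t_1$, a contradiction. Hence $t_1=\infty$.

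By (3) and (7), every stable solution satisfies $X=t\mathsf L_{LL}^{-1}b+O(1)$, uniformly in $t$. The entries of $\mathsf L_{LL}^{-1}b$ lie in $\Omega$, so $\kappa=O(t^{-2})$ for any two stable solutions. Their difference satisfies $\mathsf L_{LL}d=\kappa\bar d$, and thus vanishes for large $t$. Two stable branches that agree for large $t$ agree throughout their common interval, by local uniqueness. So each $t$ has at most one stable admissible solution.

Let $t_*$ be the infimum of those $t>0$ that have an admissible solution. Such $t$ exist, by the implicit function theorem at $\lambda=0$ and Lemma A.1. Steps 3 and 4 and the continuation above give exactly one stable admissible solution $X(t)$ for each $t>t_*$.

By Step 4, any semistable admissible solution at $t$ equals $\lim_{t'\downarrow t}X(t')$. It is therefore unique and equals $tU^+$. This proves 2), and the assertions of 3) about the branch, with $\lambda^*=t_*^{-2}$.

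At a stable $U^+$, the derivative of $T$ is $I-(\mathsf L_{LL}+M)^{-1}H$, and (3) gives $0\prec H\prec\mathsf L_{LL}+M$. Its spectral radius is less than one, so convergence is linear. Differentiating (2) gives $H\,\partial U/\partial Q_k=e_k/\bar U_k\ge0$, where $e_k$ is the $k$th unit vector. By (PF2), $\partial U/\partial Q_k\gg0$, and hence $\partial v_i/\partial Q_k>0$. This completes 3).

Finally, let $t_*>0$. As $t\downarrow t_*$, the vector $X(t)$ decreases to a limit in the closed sector. Its loaded entries are nonzero by (3). Each unloaded entry is a weighted average of its neighbors, so a zero entry would propagate to a loaded bus or a generator. All entries are thus nonzero, and the limit is a semistable solution.

If this limit is admissible, it is singular by the definition of $t_*$, and Step 4 applies. If it is not admissible, some angle is zero. This proves 4). ∎

The next result gives conditions under which admissibility is automatic.

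**Proposition V.2 (Solutions Outside the Sector).** *Suppose that there is one generator, and that $0\le\phi_i\le\bar\phi$ for some $\bar\phi\in(0,\pi/2)$. Take $\gamma=(\pi-\bar\phi)/2$, place the generator at angle $\gamma$, and put*

$$\underline v=\exp(-\gamma\cot\bar\phi).$$

*Every solution with $v_i>\underline v$ at all loaded buses is admissible. If $|s_i|>\underline v\,\mathsf L_{ii}$ at all loaded buses, then every solution is admissible.*

*Proof:* See Appendix B. ∎

The threshold is below 0.31 for $\bar\phi=45^\circ$, below 0.11 for $30^\circ$, and below 0.005 for $15^\circ$. For instance, consider any single-source meshed network with $R/X=1$ and lagging power factors between 0.71 and 1. Theorem V.1 then accounts for every solution whose voltages exceed 31% of the source voltage.

For purely reactive loads, (6) permits every opening $\gamma<\pi/2$. This limit is optimal.

**Proposition V.3 (Failure Beyond a Right Angle).** *For each $\zeta\in(\pi/4,\pi/2)$, there is a solvable four-bus network with purely reactive loads such that all generator and solution phasors satisfy $|\arg z|\le\zeta$, and the number of semistable solutions is not one.*

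*Proof:* See Appendix B. ∎

**Remark 1 (Comparison with Convexity Domains).** The domain in [14] requires the energy Hessian to remain semidefinite when all branch angles are treated as independent. At a singular solution in that domain, a null vector of the true Hessian is therefore also a null vector of the relaxed one. It must then leave every active branch flow unchanged to first order. Thus that domain cannot contain a collapse point whose critical mode redistributes power around a cycle. Theorem V.1 has no such restriction, and it also compares $U^+$ with the unstable solutions.

### B. Main Results 2: Networks with PV Buses

Now let the network be lossless, and let all generators be PV buses, with $\sum_iP_i=0$. The PQ buses need not form a connected subgraph. The generator angles become unknowns, subject to

$$
p_g\triangleq\sum_k\mathsf D_{gk}\operatorname{Im}(U_g\bar U_k)=P_g,
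$$

and the energy acquires the term $-\sum_gP_g\theta_g$.

Call a solution a *half-angle solution* if its lags $\max_k\theta_k-\theta_i$ are less than $\phi_i/2$ at loaded PQ buses, and less than $\pi/2$ at all other buses. Let $\mathcal R$ be the set of states satisfying

$$
0<\operatorname{Re}U_i\le1,\qquad -1<\operatorname{Im}U_i\le0
$$

at every bus, and $\theta_i>-\phi_i/2$ at loaded PQ buses. Consider the simultaneous update

$$
U\leftarrow T(U),\qquad
\theta_g\leftarrow\min\Big\{0,\ \theta_g+\frac{P_g-p_g}{2\mathsf L_{gg}}\Big\}, \tag{9}
$$

where $b$ is computed from the current generator angles.

**Theorem V.4 (Exact Solvability on Meshed Networks II).** *Suppose that $P_i<0$ and $Q_i\le0$ at every loaded PQ bus. The following statements are equivalent:*

- *(i) A half-angle solution exists.*
- *(ii) Some state in $\mathcal R$ satisfies $F\le0$ and $p_g\le P_g$ for all $g$.*
- *(iii) The iteration (9), with $M_i=2\mathsf L_{ii}$ and all phasors initially equal to $1$, converges to a point of $\mathcal R$.*

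*In that case, the limit is the only half-angle solution up to rotation. Its energy Hessian is positive semidefinite, with kernel spanned by the uniform rotation.*

*Proof:* See Appendix B. ∎

By Section III-C, statement (i) is exactly $\Delta+4\Gamma^2<1$ for two buses. In a larger network, the stable branch may leave the half-angle region before it collapses.

**Remark 2 (Beyond the Half-Angle Region).** Theorem V.1 still gives information about PV networks. Consider a solution with semidefinite energy Hessian whose angles span less than $\gamma$, where $\gamma$ satisfies (6). Since $H$ is a principal block of that Hessian, the PQ bus phasors must equal $U^+$. They are therefore uniquely determined by the generator angles.

## VI. Conclusions and Open Problems

Within a sector determined by the load angles, the coupled equations on any meshed network with prescribed generator phasors have the structure familiar from two buses. The greatest solution, the semistable solution and the continuation of the zero-load solution coincide, and a fixed-point iteration finds this solution whenever it exists. The following questions remain open:

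1) What is the largest permissible sector for nonzero load angles?
2) Which conclusions survive nonuniform R/X ratios, or active generation at PQ buses?
3) Can networks with several PV buses be treated exactly up to collapse?

## Appendix A: Technical Lemmas

Both lemmas allow arbitrary generator magnitudes, so they apply to (7) as well as (2).

**Lemma A.1 (Maximum Principle for Angles).** *Let $\operatorname{Im}s\ge0$, and consider a solution of (2) whose bus angles lie in an interval of length less than $\pi$. The largest angle is attained at a generator. Any PQ bus attaining it has $\operatorname{Im}s_i=0$.*

*Proof:* At a PQ bus with the largest angle,

$$0\ge-\operatorname{Im}s_i=\sum_k\mathsf D_{ik}v_iv_k\sin(\theta_i-\theta_k),$$

and every term in the sum is nonnegative. Hence $\operatorname{Im}s_i=0$, and all neighbors have the same angle. Repeating this along a path reaches a generator. ∎

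**Lemma A.2 (Direction of the Turning Point).** *Let $U$ solve (2), with all bus phasors in the open first quadrant. If $H(U)\delta=0$ for some $\delta\gg0$, then*

$$\chi=\operatorname{Re}\sum_{i\in\mathcal N_L}s_i\bar\delta_i^3/\bar U_i^3>0.$$

*Proof:* Individual terms of the sum can be negative. We express the total as an integral of squares along the branches.

Set $\delta_g=0$ at generators. Identify each branch with $[0,1]$, and extend $U$ and $\delta$ affinely along it. Primes denote derivatives along branches, and $\int f$ denotes $\sum_{\text{branches}}\mathsf D_{ik}\int_0^1f$. Write

$$
U=ve^{\mathrm j\theta},\qquad \omega=U'/U,\qquad \mu=\delta/U=\alpha+\mathrm j\beta .
$$

Then $0<\theta<\pi/2$ and $\operatorname{Im}\omega=\theta'$. Also $\alpha=\operatorname{Re}(\bar U\delta)/v^2\ge0$, with equality only where $\delta=0$.

Call $f$ a *test function* if it is continuous, smooth on each branch, and zero at generators. If $Z$ is affine on branches, then $\sum_{i\in\mathcal N_L}f_i(\mathsf LZ)_i=\int f'Z'$. At PQ buses, we have $\bar U_i(\mathsf L\delta)_i=s_i\bar\mu_i$ and $\bar U_i(\mathsf LU)_i=-s_i$. For test functions $A$ and $C$, apply the summation identity to $(f,Z)=(A\bar U,\delta)$ and $(C\bar U,U)$ and add:

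$$
\sum_is_i(A_i\bar\mu_i-C_i)=\int v^2\Big[(A'+A\bar\omega)(\mu'+\mu\omega)+(C'+C\bar\omega)\omega\Big]. \tag{10}
$$

First take $A=G$ and $C=G\bar\mu$, with $G$ real. The left side vanishes, and the imaginary part of (10) gives

$$
\int v^2G'\eta=0,\qquad \eta\triangleq\beta'+2\alpha\theta'. \tag{11}
$$

Next take $A=\bar\mu^2-\frac12|\mu|^2$ and $C=-\frac12\bar\mu|\mu|^2$. The real part of the left side of (10) is $\chi$. The real part of the bracket is

$$
\operatorname{Re}(A'\mu')+\operatorname{Re}\big[\omega(A'\mu+\bar A\bar\mu'+C')\big]+|\omega|^2\operatorname{Re}(A\mu+C).
$$

Direct expansion gives

$$
\begin{aligned}
\operatorname{Re}(A'\mu')&=\alpha\alpha'^2+2\alpha\beta'^2-\beta\alpha'\beta',\\
A'\mu+\bar A\bar\mu'+C'&=2\mathrm j\alpha(\beta\alpha'-\alpha\beta'),\\
\operatorname{Re}(A\mu+C)&=0 .
\end{aligned}
$$

Therefore

$$
\chi=\int v^2\big[\alpha\alpha'^2+2\alpha\beta'^2+2\alpha^2\beta'\theta'-\beta\alpha'\eta\big].
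$$

Add (11) with $G=\alpha\beta+\alpha^2h(\theta)$, where $h$ is a smooth function with derivative $\dot h$. Put $\tau=\alpha\theta'$ and substitute $\beta'=\eta-2\tau$. This yields

$$
\begin{aligned}
\chi&=\int v^2\alpha\big[\alpha'^2+2h\alpha'\eta+3\eta^2-(8-\dot h)\eta\tau+4\tau^2\big]\\
&=\int v^2\alpha\Big[(\alpha'+h\eta)^2+\Big(2\tau-\frac{8-\dot h}{4}\eta\Big)^2+R\eta^2\Big],
\end{aligned}
$$

where $R=3-h^2-(8-\dot h)^2/16$. Choose

$$
h(\theta)=\frac56\tan\frac{4\theta-\pi}{3},\qquad \xi=\tan^2\frac{4\theta-\pi}{3}\in[0,3).
$$

Then $h^2=\frac{25}{36}\xi$ and $\dot h=\frac{10}9(1+\xi)$, so

$$
R=\frac{11+85\xi-25\xi^2}{324}>0 .
$$

Thus $\chi\ge0$, and equality would force $\eta=\alpha'=0$ wherever $\alpha>0$. On a branch from a generator to a PQ bus, however, $\alpha$ is zero at one end and positive elsewhere. Hence $\chi>0$. ∎

## Appendix B: Omitted Proofs

*Proof of Proposition V.2:* Let $\Pi$ be the convex hull of $0$ and all bus phasors. Let $z$ be a vertex of $\Pi$ other than $0$ and the generator phasor $U_g$.

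Among the buses with phasor $z$, some bus $i$ has a neighbor with a different phasor. The tangent cone of $\Pi$ at $z$ has opening less than $\pi$, so

$$s_i/\bar z=\sum_k\mathsf D_{ik}(U_k-z)$$

is a nonzero element of that cone. Bus $i$ is therefore loaded, and the cone contains both $e^{\mathrm j\phi_i}z$ and $-z$. It follows that one edge of $\Pi$ leaves $z$ in a direction $e^{\mathrm j\nu}z$ with $0<\nu\le\phi_i$.

This edge ends at a vertex $z_1=z(1+\rho e^{\mathrm j\nu})$, with $\rho>0$. For $u\ge0$, the derivative of $\log(1+ue^{\mathrm j\nu})$ has argument in $(0,\nu]$. Integrating over $[0,\rho]$ gives

$$
0<\arg(z_1/z)\le\tan\bar\phi\,\log|z_1/z| .
$$

Repeat the construction from $z_1$. The moduli increase strictly, so the process ends at $U_g$. Summing the inequalities shows that $|z|<1$, and that $z$ lags $U_g$ by a positive angle of at most $\tan\bar\phi\,\log(1/|z|)$.

If $|z|>\underline v$, this angle is less than $\gamma$. The first claim follows because $\Omega\cup\{0\}$ is convex.

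The argument also shows that every solution has $v_k\le1$ at all buses. Since $\operatorname{Re}s_i\ge0$,

$$
\frac{|s_i|}{v_i}\le v_i\Big|\mathsf L_{ii}+\frac{s_i}{v_i^2}\Big|=\Big|\sum_k\mathsf D_{ik}U_k\Big|\le\mathsf L_{ii}.
$$

Thus $v_i\ge|s_i|/\mathsf L_{ii}$, which gives the second claim. ∎

*Proof of Proposition V.3:* Join PQ buses 1 and 2 to generators with phasors $e^{\mathrm j\zeta}$ and $e^{-\mathrm j\zeta}$, respectively, by lines of unit stiffness. Join them to each other by a line of stiffness $w>0$, where $1+2w<\tan\zeta$. Let $s_1=s_2=q>0$.

Every solution satisfies $U=(\mathsf L_{LL}+\operatorname{diag}(q/v_i^2))^{-1}b$, and so lies in the stated sector. The involution $(U_1,U_2)\mapsto(\bar U_2,\bar U_1)$ preserves the energy. The solutions it fixes are given by

$$
U_1=\frac{\cos\zeta}{1+a}+\mathrm j\frac{\sin\zeta}{1+2w+a},\qquad q=a|U_1|^2,\qquad a>0.
$$

They satisfy $\theta_1\in(\pi/4,\pi/2)$, so $\cos2\theta_1<0$. At such a solution, $H$ preserves the planes $\delta_2=\pm\bar\delta_1$, and its determinants on them are

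$$
1+2w-a^2\mp2wa\cos2\theta_1 .
$$

Choose $q$ to be the maximum of $a|U_1|^2$ over $a>0$. Symmetric solutions then exist. At each of them the first determinant vanishes, since otherwise the implicit function theorem would give a symmetric solution with larger $q$. The second determinant therefore equals $4wa\cos2\theta_1<0$.

All symmetric solutions are thus unstable, and semistable solutions can occur only in pairs. ∎

*Proof of Theorem V.4:* Write $U_i=x_i+\mathrm jy_i$.

**Step 1 (stability).** Rotate a half-angle solution so that its largest angle is slightly negative. Then all angles lie in $(-\pi/2,0)$, and $\phi_i+2\theta_i\in(0,\pi/2)$ at loaded PQ buses.

Use the coordinates $(x_i,y_i)$ at PQ buses and $\theta_g$ at generators. The off-diagonal entries of the energy Hessian are as follows.

| Coordinates | Entry |
|---|---|
| $x_i,x_k$ or $y_i,y_k$ | $-\mathsf D_{ik}$ |
| $x_i,y_i$ | $-\operatorname{Im}(s_i/\bar U_i^2)$ |
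| $x_i,\theta_g$ | $\mathsf D_{ig}\sin\theta_g$ |
| $y_i,\theta_g$ | $-\mathsf D_{ig}\cos\theta_g$ |
| $\theta_g,\theta_{g'}$ | $-\mathsf D_{gg'}\cos(\theta_g-\theta_{g'})$ |

All others vanish. The Hessian is thus a Z-matrix, and it is irreducible because the network is connected. Rotation invariance gives a null vector with entries $(-y_i,x_i)$ at PQ buses and $1$ at generators. This vector is strictly positive, so (PF1) proves the claim about the Hessian. In particular, (3) holds.

**Step 2 (existence).** Let $W\in\mathcal R$ satisfy (ii), and take any $M$ with $M_i\ge|s_i|/(\operatorname{Re}W_i)^2$. All states between $W$ and the flat state $\mathbf 1$ belong to $\mathcal R$. For generator phasors in $\mathcal R$, our order agrees with the order of their angles.

The update (9) preserves order on this interval. For the PQ buses, this follows from Lemma IV.1 and the monotonicity of $b$. For the generators, note that

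$$p_g=\sum_k\mathsf D_{gk}(x_k\sin\theta_g-y_k\cos\theta_g)$$

is nonincreasing in each $x_k$ and $y_k$, and that $|\partial p_g/\partial\theta_g|\le\sqrt2\,\mathsf L_{gg}$.

The update does not decrease $W$. It does not increase $\mathbf 1$, since $F=s\ge0$ there. The iterates from $\mathbf 1$ therefore decrease to a fixed point in $\mathcal R$ that dominates $W$.

Any fixed point in $\mathcal R$ has $F=0$ and $p_g\le P_g$. The actual and the prescribed active injections both sum to zero, so $p_g=P_g$ for every $g$. The fixed point is thus a half-angle solution. This shows that each of (ii) and (iii) implies (i).

Conversely, let $W$ be a half-angle solution, rotated to have largest angle $0$. Since $Q_i\le0$, we have $\mathsf L_{ii}v_i\le\sum_k\mathsf D_{ik}v_k$ at PQ buses, and hence $v_i\le1$. So $W\in\mathcal R$, which gives (ii).

At loaded buses $(\operatorname{Re}W_i)^2\ge v_i^2/2$. By (3), the choice $M_i=2\mathsf L_{ii}$ is permitted above, which gives (iii).

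**Step 3 (uniqueness).** Keep this $W$, let $U\ge W$ be the limit in (iii), and put $d=U-W$. By Lemma A.1, some generator has $W_g=1$, and hence $d_g=0$. We show that the property $\operatorname{Im}d_i=0$ passes from any bus to its neighbors.

At a generator, this property means that $U_g=W_g$. Subtracting the two active power equations gives

$$
\sum_k\mathsf D_{gk}\big(\operatorname{Re}d_k\,\sin\theta_g-\operatorname{Im}d_k\,\cos\theta_g\big)=0.
$$

All terms are nonpositive and $\cos\theta_g>0$, so $\operatorname{Im}d_k=0$ at every neighbor.

At a PQ bus, the imaginary part of $(\mathsf Ld)_i=\kappa_i\bar d_i$ reads

$$
-\sum_k\mathsf D_{ik}\operatorname{Im}d_k=\operatorname{Im}\kappa_i\,\operatorname{Re}d_i\ge0 .
$$

Again $\operatorname{Im}d_k=0$ at every neighbor. If the bus is loaded, then $\operatorname{Im}\kappa_i>0$, so $\operatorname{Re}d_i=0$ as well.

By connectivity, $d$ vanishes at all generators and loaded buses. At the remaining buses $(\mathsf Ld)_i=0$, so $d=0$ everywhere. ∎
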